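\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}^{\varepsilon}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
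\newcommand{\cT}{\mathcal{T}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[The time horizon of averaging]{The Time Horizon of Averaging for Multi-Scale SDEs with State-Dependent Switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine for how long the slow component $X^\ve$ of an SDE with fast state-dependent switching can be replaced by a diffusion, when nothing is assumed about the stability or ergodicity of the slow dynamics. Estimates based on Gronwall's inequality stop at times of order $\log(1/\ve)$. We prove two results. First, if the averaged equation satisfies H\"ormander's condition, then $X^\ve$ and the averaged process can be coupled to stay uniformly close on $[0,T]$, outside an event of probability $C\ve\sqrt T$. Second, if the coefficients are real-analytic, then the same holds with probability bound $C\sqrt{\ve T}$ for an explicit corrected diffusion of Hasselmann type, on a torus or until exit from any bounded set. The second result needs no non-degeneracy of any kind. Examples show that the horizons $\ve^{-2}$ and $\ve^{-1}$ are optimal, and that for $C^\infty$ coefficients the second result can fail just after logarithmic time.
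\end{abstract}

\subjclass[2020]{60H10, 60H07, 60F17, 34C29}
\keywords{Averaging principle; State-dependent switching; Poisson equation; Hasselmann approximation; Degenerate noise; Long-time coupling}

\maketitle
\tableofcontents

\section{Introduction}

In a switching diffusion, a continuous variable solves a stochastic differential equation (SDE) selected by a discrete regime, and the regime jumps at rates that depend on the continuous variable. Such models are common in control, finance and biology \cite{YZ}. In neuron models, for instance, the regime describes the ion channels and changes much faster than the membrane potential \cite{PTW}. This leads to the system
\begin{equation}\label{sys}
\begin{cases}
dX^\ve_t=b(X^\ve_t,\alpha^\ve_t)\,dt+\sigma(X^\ve_t,\alpha^\ve_t)\,dW_t,\\
\alpha^\ve\text{ jumps from $i$ to $j\neq i$ at rate }\ve^{-1}q_{ij}(X^\ve_t),\\
(X^\ve_0,\alpha^\ve_0)=(x,\alpha)\in\RR^n\times\bS,
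\end{cases}
\end{equation}
where $\bS$ is finite and $W$ is a $d$-dimensional Brownian motion. Let $\mu^x$ be the invariant law of $Q(x)=(q_{ij}(x))$. As $\ve\to0$, $X^\ve$ converges to the solution of the averaged equation
\begin{equation}\label{ave}
d\bar X_t=\bar b(\bar X_t)\,dt+\bar\sigma(\bar X_t)\,d\bar W_t,\qquad \bar X_0=x,
\end{equation}
where $\bar b(x)=\sum_i\mu^x_ib(x,i)$ and $\bar\sigma(x)^2=\sum_i\mu^x_i\sigma\sigma^*(x,i)$.

On a fixed interval $[0,T]$ this convergence is well understood. Using the Poisson equation for $Q(x)$, Sun and Xie \cite{SX} obtained the optimal weak order $1$. When $\sigma$ does not depend on the regime, they also obtained the optimal strong order $1/2$ and a central limit theorem with optimal order $1/2$. The case $\sigma=0$ had been studied in \cite{FGR,PTW}. Constants in estimates of this type come from Gronwall's inequality and grow exponentially with $T$, so they give nothing beyond $T\asymp\log(1/\ve)$. Yet a reduced equation is wanted above all for long-term prediction. We therefore ask: \emph{for how long is it valid?}

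Two kinds of answers are known for related slow--fast systems.
\begin{itemize}
\item Uniform-in-time estimates hold if the slow dynamics forgets its initial state. Crisan et al.\ \cite{CDGOS} and Schuh and Souttar \cite{SS} use exponential stability or contraction. Xie and Zhang \cite{XZ} assume that the limit is elliptic and ergodic with an integrable mixing rate.
\item Without slow noise, Hasselmann \cite{Has} proposed adding the Gaussian fluctuations to the averaged ODE. Kifer \cite{Kif} and Bakhtin and Kifer \cite{BK} justified this on bounded intervals. De Simoi, Liverani, Poquet and Volk \cite[Corollary 3.3]{DLPV} reached times $\ve^{-a}$, $a<1/2$, for one slow variable with non-degenerate fluctuations. Their fast motion is an expanding map, a case not treated here.
\end{itemize}
Neither kind of hypothesis holds for \eqref{sys} in general. The averaged dynamics may be chaotic or transient. The noise is often very degenerate: for $\sigma=0$ and two regimes, the fluctuations have rank at most one, whatever the dimension, and they may vanish at some points.

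We say that a process $Y$ \emph{shadows} $X^\ve$ up to time $T_\ve$ if the two can be coupled so that $\sup_{t\le T_\ve}|X^\ve_t-Y_t|\to0$ in probability. The coupling need not be adapted. Throughout, $\gamma=1/65$. We have not optimized this exponent, since our concern is the dependence on $T$.

\medskip\noindent
\textbf{Averaging principle:} Suppose that \eqref{ave} is uniformly elliptic, or satisfies a uniform H\"ormander condition. We construct a coupling with
\[
\PP\Big(\sup_{t\le T}|X^\ve_t-\bar X_t|>\ve^\gamma\Big)\le C\ve\sqrt T,\qquad T\ge1,
\]
where $C$ does not depend on $T$. The weak error obeys the same bound. Thus the exponential constant in the weak order one estimate can be replaced by $\sqrt T$, and $\bar X$ shadows $X^\ve$ up to any time $o(\ve^{-2})$. Example \ref{ex1} shows that this fails at time $\ve^{-2}$. For fixed $T$ we get a polynomial, though not optimal, rate on path space; a rate was asked for in \cite[Section 4.2]{SX}.

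\medskip\noindent
\textbf{Corrected diffusion:} For degenerate noise $\bar X$ cannot serve, since it may rest forever at an unstable equilibrium which $X^\ve$ leaves. We use instead an explicit diffusion $Y^\ve$, given in \eqref{cor}, which contains the fluctuations of the central limit theorem and a drift correction. Our main theorem states that \emph{for every real-analytic system} with irreducible switching,
\[
\PP\Big(\sup_{t\le T}|X^\ve_t-Y^\ve_t|>\ve^\gamma\Big)\le C\sqrt{\ve T},\qquad T\ge1,
\]
on a torus or until exit from any bounded set. There is no ellipticity, bracket or stability assumption, and $C$ is uniform in the initial point. Example \ref{ex2} is a polynomial system for which shadowing fails at a time of order $1/\ve$. Example \ref{ex3} shows that for $C^\infty$ systems the logarithmic horizon cannot be improved. To our knowledge, no polynomial horizon was known for degenerate fluctuations and general averaged dynamics.

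\medskip\noindent
\textbf{Method:} The proof has three parts.

First, we solve the Poisson equation with values in differential operators, in the spirit of the perturbed test function method \cite{PSV}. For the right choice of diffusion, the remainder is a polynomial in the noise fields of that diffusion and their brackets. The error therefore lies only in directions which the noise can correct.

Second, we integrate by parts in these directions. This rests on the finite generation condition of Kusuoka and Stroock \cite{KS,Kus}, with controls localized in the spirit of \cite{AT}. It is classical that analytic vector fields satisfy this condition. We treat $\sqrt\ve$ as one more analytic variable, which makes the estimates uniform as the noise vanishes.

Third, we add a conditional variance to the test function, so that local errors accumulate like $\sqrt T$ instead of $T$. For discretizations of non-degenerate diffusions, such a gain is familiar from relative entropy arguments \cite{MFWB,AC}. Our argument needs no densities. A random enlargement of the target set then turns it into a coupling of whole paths.

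\medskip\noindent
\textbf{Structure of the paper:} Section 2 contains the assumptions, the results and the three examples. Section 3 treats the Poisson equation. Section 4 proves the integration by parts formula, and Section 5 proves the main results.

Constants $C$, $C_p$ may depend on the coefficients and on the set $D$ below. They never depend on $\ve$, $T$ or the initial state.

\section{Assumptions and main results}

\subsection{Notations}
$C_b^\infty$ is the class of functions on $\RR^n$ that are bounded together with all their derivatives. For a function depending on $\ve\in(0,1]$, these bounds are required to be uniform in $\ve$. We identify a vector field $V$ with the operator $\langle V,\nabla\rangle$. Thus $VV'$ and $V^2$ are compositions, and $[V,V']=VV'-V'V$.

We fix an open set $D\subset\RR^n$, possibly $\RR^n$ itself. Its open $\varrho$-neighbourhood is $D_\varrho$, and
\[
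\tau=\inf\{t\ge 0:X^\ve_t\notin D\}.
\]

Let $V_0,V_1,\dots,V_r\in C_b^\infty$ be vector fields. Let $\cI_m$ be the set of words of length between $1$ and $m$ in the letters $0,\dots,r$ whose first letter is not $0$, and put $V_{Ij}=[V_j,V_I]$. The family $(V_0;V_1,\dots,V_r)$ is \emph{finitely generated near $D$} if there are $m$ and $\varrho>0$, independent of $\ve$, and $c^j_{IK}\in C_b^\infty$ such that
\begin{equation}\label{fg}
[V_j,V_I]=\sum_{K\in\cI_m}c^j_{IK}V_K\quad\text{on }D_\varrho,\qquad I\in\cI_m,\ 0\le j\le r.
\end{equation}
For $|I|<m$ we always take $c^j_{IK}=1_{\{K=Ij\}}$.

For such a family, $\cP_k$ denotes the class of differential operators with $C_b^\infty$ coefficients which, on $D$, are sums of terms
\[
a\,V_{I_1}\cdots V_{I_l},\qquad a\in C_b^\infty,\quad 1\le l\le k,\quad I_1,\dots,I_l\in\cI_m .
\]
These operators annihilate constants on $D$. Leibniz' rule and \eqref{fg} give
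\begin{equation}\label{alg}
\cP_k\cP_l\subset\cP_{k+l},\qquad [V_0,\cP_k]\subset\cP_k .
\end{equation}

\subsection{Assumptions}
The following two conditions are always in force.

\medskip\noindent
\textbf{A1.} \emph{The functions $b(\cdot,i)$, $\sigma(\cdot,i)$ and $q_{ij}$ belong to $C_b^\infty$.}

\medskip\noindent
\textbf{A2.} \emph{Each $Q(x)$ is a conservative $Q$-matrix. There is $q_*>0$ such that, for every $x$, the directed graph $\{(i,j):q_{ij}(x)\ge q_*\}$ is strongly connected.}

\medskip
Write $\mu_i$ for the function $x\mapsto\mu^x_i$ and $\sigma_{ik}$ for the $k$-th column of $\sigma(\cdot,i)$. The Stratonovich drift and the generator in regime $i$ are
\[
b_i^\circ=b(\cdot,i)-\frac12\sum_k(\nabla\sigma_{ik})\sigma_{ik},\qquad L_i=b_i^\circ+\frac12\sum_k\sigma_{ik}^2 .
\]
With $S_{ik}=\sqrt{\mu_i}\,\sigma_{ik}$, the generator of \eqref{ave} is
\[
\bar L=\sum_i\mu_iL_i=\bar V_0+\frac12\sum_{i,k}S_{ik}^2,
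\]
and this identity defines the vector field $\bar V_0$. Finally, put
\[
F_i=b_i^\circ-\sum_j\mu_jb_j^\circ .
\]
Each of our two theorems uses one of the following conditions.

\medskip\noindent
\textbf{A3.} \emph{The family $(\bar V_0;(S_{ik}))$ is finitely generated near $D$, and each $F_i$ belongs to the corresponding class $\cP_1$.}

\medskip\noindent
\textbf{A4.} \emph{The coefficients $b,\sigma,Q$ are real-analytic in a neighbourhood of $\overline D$. Either $D$ is bounded, or $D=\RR^n$ and the coefficients are periodic with respect to a lattice of full rank.}

\begin{remark}
(i) \textbf{A3} holds under the uniform H\"ormander condition, that is, if $\Sigma_0:=\sum_{I\in\cI_m}V_I\otimes V_I$ is uniformly positive definite on some $D_\varrho$ for the family $(\bar V_0;(S_{ik}))$. Indeed, every vector field $V$ then equals $\sum_I\langle V_I,\Sigma_0^{-1}V\rangle V_I$ on $D_\varrho$, and the coefficients can be cut off outside $D_{\varrho/2}$. The case $m=1$ is uniform ellipticity of $\bar\sigma$; the individual regimes may all be degenerate.

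(ii) For bounded $D$, \textbf{A1} and \textbf{A2} only require that the coefficients are smooth and $Q(x)$ is irreducible near $\overline D$. One can modify the coefficients elsewhere without changing $X^\ve$ before $\tau$. In particular, polynomial coefficients are allowed. If $D$ contains a region that traps $X^\ve$, then $\tau=\infty$.

(iii) The assumptions of \cite{SX} also force $\bS$ to be finite. They include $\sum_i|q_{ii}(x)|<\infty$. For infinite $\bS$ this gives $p^x_{ii}(t)-\mu^x_i\to1$ as $i\to\infty$, which contradicts the uniform ergodicity assumed there.
\end{remark}

\subsection{Main results}

\subsubsection{Averaging principle}

\begin{theorem}[\textbf{Averaging up to time $o(\ve^{-2})$}]\label{th1}
Assume \textbf{A1}--\textbf{A3}. There is $C$ such that, for all $\ve\in(0,1]$, $T\ge1$ and $(x,\alpha)\in D\times\bS$, the processes $X^\ve$ and $\bar X$ can be coupled with
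\[
\PP\Big(\sup_{t\le T\wedge\tau}|X^\ve_t-\bar X_t|>\ve^\gamma\Big)\le C\ve\sqrt T .
\]
If $D=\RR^n$, then also, for all $\phi\in C_b^4$,
\[
\sup_{t\le T}|\EE\phi(X^\ve_t)-\EE\phi(\bar X_t)|\le C\|\phi\|_{C_b^4}\,\ve\sqrt T .
\]
\end{theorem}

\subsubsection{Corrected diffusion}
Let the vector fields $\Phi_i$ be the centred solution of the Poisson equation
\begin{equation}\label{poi}
-\sum_jq_{ij}\Phi_j=F_i,\qquad \sum_i\mu_i\Phi_i=0 .
\end{equation}
Let $Y^\ve$ be the diffusion started at $x$ with generator $\bar L+\ve K$, where $K=\sum_i\mu_iF_i\Phi_i$. In It\^o form,
\begin{equation}\label{cor}
dY^\ve_t=(\bar b+\ve\hat b)(Y^\ve_t)\,dt+\bar\sigma(Y^\ve_t)\,d\bar W_t+\sqrt\ve\,\Theta(Y^\ve_t)\,d\tilde W_t,
\end{equation}
where $\bar W$ and $\tilde W$ are independent, and
\[
\hat b=\sum_i\mu_i(\nabla\Phi_i)F_i,\qquad \Theta^2=\sum_i\mu_i(F_i\otimes\Phi_i+\Phi_i\otimes F_i).
\]
Lemma \ref{lem:hor} shows that the law of $Y^\ve$ is well defined. If $\sigma$ does not depend on the regime, then $F_i=b(\cdot,i)-\bar b$, and $\Theta$ is the matrix in the central limit theorem of \cite{SX}.

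\begin{theorem}[\textbf{Analytic systems up to time $o(\ve^{-1})$}]\label{th2}
Assume \textbf{A1}, \textbf{A2} and \textbf{A4}. There is $C$ such that, for all $\ve\in(0,1]$, $T\ge1$ and $(x,\alpha)\in D\times\bS$, the processes $X^\ve$ and $Y^\ve$ can be coupled with
\[
\PP\Big(\sup_{t\le T\wedge\tau}|X^\ve_t-Y^\ve_t|>\ve^\gamma\Big)\le C\sqrt{\ve T} .
\]
If $D=\RR^n$, then also, for all $\phi\in C_b^4$,
\[
\sup_{t\le T}|\EE\phi(X^\ve_t)-\EE\phi(Y^\ve_t)|\le C\|\phi\|_{C_b^4}\sqrt{\ve T} .
\]
\end{theorem}

To treat both theorems at once, we write
\begin{equation}\label{cases}
(Y,L,\eta)=\begin{cases}(\bar X,\ \bar L,\ \ve)&\text{in Theorem \ref{th1}},\\ (Y^\ve,\ \bar L+\ve K,\ \sqrt\ve)&\text{in Theorem \ref{th2}}.\end{cases}
\end{equation}
The approximation of the marginals becomes uniform in time as soon as $Y$ mixes in time $o(\eta^{-2})$.

\begin{corollary}\label{co}
In either theorem let $D=\RR^n$. Suppose that, for some $t_*=t_*(\ve)\ge1$, we have $|\PP_x(Y_{t_*}\in A)-\PP_{x'}(Y_{t_*}\in A)|\le1/2$ for all $x,x'$ and all Borel sets $A$. Then for every integer $k\ge1$,
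\[
\sup_{t\ge0}|\EE\phi(X^\ve_t)-\EE\phi(Y_t)|\le C\|\phi\|_{C_b^4}\big(\eta\sqrt{kt_*}+2^{-k}\big).
\]
\end{corollary}

\subsection{Examples}
Below, $\cL$ is the generator of $(X^\ve,\alpha^\ve)$, the regimes are labelled by real numbers, and the slow variable starts at the origin. Polynomial coefficients are cut off radially outside a large ball.

\begin{example}[The horizon $\ve^{-2}$ is optimal]\label{ex1}
Let $\bS=\{-1,1\}$, $v(x)=2+\sin x$ and $g(x)=2-\cos x$. Consider
\[
dX^\ve_t=\alpha^\ve_tv(X^\ve_t)\,dt+dW_t,\qquad q_{1,-1}=q_{-1,1}=\frac{v}{2g}.
\]
Then $\bar X$ is a Brownian motion, and Theorem \ref{th1} applies with $D=\RR$.

Let $k$ be smooth and $2\pi$-periodic with mean $\bar k$, and let $T\ge1$. Since $\cL(\ve\alpha kg/v)=-\alpha k+O(\ve)$, we have
\[
\EE\int_0^T\alpha^\ve_tk(X^\ve_t)\,dt=O(\ve T).
\]
Take a periodic $\chi$ with $\chi''/2=k-\bar k$. Then $\cL\chi=k-\bar k+\alpha v\chi'$, so
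\[
\EE\int_0^Tk(X^\ve_t)\,dt=\bar kT+O(1+\ve T).
\]
Now $\cL(x+\ve\alpha g)=\ve(vg'+\alpha g''/2)$, and $vg'$ has mean $1/2$. The martingale part of $X^\ve+\ve\alpha^\ve g(X^\ve)$ has bracket $O(t)$. For $T=\ve^{-2}$ it follows that $\EE[\ve X^\ve_T]\to1/2$ and $\EE|\ve X^\ve_T|^2\le C$. On the other hand, $\ve\bar X_T$ is standard normal. By the Cauchy--Schwarz inequality, every coupling satisfies
\[
\tfrac12-o(1)\le\EE|\ve X^\ve_T-\ve\bar X_T|\le\ve+C\,\PP(|X^\ve_T-\bar X_T|>1)^{1/2}.
\]
So $\bar X$ does not shadow $X^\ve$ up to time $\ve^{-2}$.
\end{example}

\begin{example}[The horizon $\ve^{-1}$ is optimal]\label{ex2}
Let $\bS=\{-1,2\}$, $q_{-1,2}=1/3$, $q_{2,-1}=2/3$ and $\sigma=0$. For a large constant $a$, consider
\[
\dot x=-x+\alpha^\ve,\qquad \dot s=\frac{x^2}{2a},\qquad \dot z=x^3,\qquad \dot y=(s-1)y-y^3+z,
\]
and put $T=3a/\ve$. Here $z$ records the skewness of $x$, and the clock $s$ triggers an instability that reveals the sign of $z$.

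For $Y^\ve$, the first equation becomes $dx=-x\,dt+2\sqrt\ve\,d\tilde W$ and the others are unchanged. Its law is invariant under $(x,z,y)\mapsto-(x,z,y)$, so $y_T>0$ has probability at most $1/2$.

For the switching system, $Q\alpha=-\alpha$ and $\alpha^2=\alpha+2$. Put $e_k=\ve/(1+k\ve)$ and
\[
g_1=e_1(x+\ve)\alpha,\qquad g_2=\frac{x^2}2+g_1,\qquad g_3=\frac{x^3}3+e_2\big(x^2\alpha+2g_1+4x+4\ve\alpha\big).
\]
Direct computation gives
\[
\cL(x+\ve\alpha)=-x,\qquad \cL g_2=-x^2+2e_1,\qquad \cL g_3=-x^3+4e_1e_2 .
\]
The martingale part of $x+\ve\alpha$ has jumps $O(\ve)$ and bracket $O(\ve t)$. The first identity and Burkholder's inequality therefore give $\EE\sup_{[t,t+1]}|x|^p\le C_p\ve^{p/2}$, uniformly in $t$. Hence, with probability tending to one, $|x|\le\ve^{2/5}$ on $[0,T]$, and then $g_2=o(1)$ and $g_3=o(\ve)$.

The jumps of $g_2$ and $g_3$ are $O(\ve(|x|+\ve))$ and $O(\ve(x^2+\ve))$. Their martingale parts thus have variance at most $Ca\ve$ and $Ca\ve^2$ at time $T$, with $C$ independent of $a$. By Doob's inequality we can fix $a$ such that, for small $\ve$, with probability at least $9/10$,
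\[
|x_t|\le1,\qquad |s_t-\ve t/a|\le\tfrac1{10},\qquad |z_t-4\ve^2t|\le a\ve\qquad\text{for all }t\le T.
\]
On this event $|y|\le2$ on $[0,T]$, and $z\ge a\ve$ on $[T/6,T]$. On $[T/6,T/4]$ we have $\dot y\ge|y|/10+a\ve$ whenever $y\le0$. So $y$ becomes non-negative within time $O(\log(1/\ve))$ and stays so. On $[T/2,T]$ we have $\dot y\ge y/10+a\ve$ whenever $0\le y\le1/2$. So $y_T\ge1/2$.

Thus, under every coupling, with probability at least $2/5$, the process $X^\ve$ stays in the ball of radius $5$ and $|X^\ve_T-Y^\ve_T|\ge1/2$. In this example $Y^\ve$ even satisfies H\"ormander's condition.
\end{example}

\begin{example}[Analyticity cannot be replaced by smoothness]\label{ex3}
Let $\omega(\ve)\to\infty$ arbitrarily slowly. Choose a non-increasing $\psi\in C_b^\infty(\RR)$ with $0\le\psi\le1$, with $\psi=0$ on $[0,\infty)$, and with $\psi(-\ve^2)\ge\ve^{\omega(\ve)/2}$ for small $\ve$. Such a function is obtained by summing smooth steps at the points $-2^{-k}$, with heights decaying faster than any geometric sequence. Let $\bS=\{-1,1\}$, with both rates equal to $1/2$, and consider
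\[
\dot x=1+\alpha^\ve-x,\qquad \dot y=y-y^3+\psi(x).
\]
The switching system stays in $[0,2]\times\{0\}$ forever.

For $Y^\ve$ we have $dx=(1-x)\,dt+\sqrt{2\ve}\,d\tilde W$. The process $(x_{\ve t}/\ve)_{t\le1}$ converges in law to $t+\sqrt2\,\tilde W_t$, which almost surely takes negative values. So, with probability tending to one, $x\le-\ve^2$ on a subset of $[0,1]$ of measure at least $\ve^2$. As long as $y\le1/2$, we have $\dot y\ge3y/4+\psi(x)$. Hence $y$ reaches $1/2$ by time
\[
1+\tfrac43\big(2+\omega(\ve)/2\big)\log(1/\ve).
\]
Thus $Y^\ve$ does not shadow $X^\ve$ up to time $\omega(\ve)\log(1/\ve)$.
\end{example}

\section{Poisson equation with values in differential operators}

By \textbf{A1} and \textbf{A2}, $Q(x)$ ranges over a compact set of irreducible $Q$-matrices. Let $\Pi$ be the matrix whose rows all equal $\mu$, and let $G=(\Pi-Q)^{-1}-\Pi$. Both are analytic functions of an irreducible $Q$. Hence $\mu_i^{\pm1/2}$ and $G_{ij}$ belong to $C_b^\infty$, and they are analytic wherever $Q$ is. Moreover,
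\begin{equation}\label{G}
-QG=\mathrm{Id}-\Pi,\qquad \mu G=0 .
\end{equation}
In particular, the solution of \eqref{poi} is $\Phi_i=\sum_jG_{ij}F_j$.

The matrix $\Theta$ need not be smooth. We avoid it by taking a square root in the space of regimes.

\begin{lemma}\label{lem:hor}
There are vector fields $c$ and $H_l$, $l\in\bS$, in $C_b^\infty$ such that
\[
K=c+\frac12\sum_lH_l^2,
\]
and each $F_i$ is a combination of the $H_l$ with $C_b^\infty$ coefficients. These fields are analytic wherever $b,\sigma,Q$ are.
\end{lemma}

\begin{proof}
Put $\Sigma_{ij}=\mu_iG_{ij}+\mu_jG_{ji}+\mu_i\mu_j$. For $f\in\RR^{\bS}$ and $g=Gf$, \eqref{G} gives
\[
\langle f,\Sigma f\rangle=-2\sum_i\mu_ig_i(Qg)_i+\mu(f)^2=\sum_{i\ne j}\mu_iq_{ij}(g_i-g_j)^2+\mu(f)^2 .
\]
If this vanishes, then $g$ is constant and $f=\mu(f)-Qg=0$. So $\Sigma$ is positive definite, uniformly in $x$ by compactness. Define $H_l=\sum_i(\Sigma^{1/2})_{li}F_i$. Then $F_i=\sum_l(\Sigma^{-1/2})_{il}H_l$. Since $\sum_i\mu_iF_i=0$,
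\[
\sum_lH_l\otimes H_l=\sum_{i,j}\Sigma_{ij}F_i\otimes F_j=\Theta^2 .
\]
Thus $K$ and $\frac12\sum_lH_l^2$ have the same second-order part, and their difference $c$ is a vector field. The square root is analytic on positive definite matrices, which gives the last assertion.
\end{proof}

In both cases of \eqref{cases} we can now write
\[
L=V_0+\frac12\sum_{j=1}^rV_j^2 .
\]
The family is $(\bar V_0;(S_{ik}))$ in Theorem \ref{th1}, and $(\bar V_0+\eta^2c;(S_{ik}),(\eta H_l))$ in Theorem \ref{th2}. From now on $V_I$ and $\cP_k$ refer to this family.

\begin{lemma}\label{lem:noeth}
Under \textbf{A4}, the family $(\bar V_0+\eta^2c;(S_{ik}),(\eta H_l))$ is finitely generated near $D$, uniformly in $\eta\in(0,1]$.
\end{lemma}

\begin{proof}
Every $V_I$ is an analytic $\RR^n$-valued function of $(x,\eta)$ near $\overline D\times[0,1]$. Fix a point $p$ of this set. The ring of analytic germs at $p$ is Noetherian. The modules generated by the germs of $\{V_I:I\in\cI_m\}$ increase with $m$, so they stabilize at some $m(p)$.

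The finitely many $V_I$ with $|I|=m(p)+1$ are therefore analytic combinations of the $V_K$, $K\in\cI_{m(p)}$, on one neighbourhood of $p$. By Leibniz' rule and induction, so are all longer brackets, on the same neighbourhood.

If $D$ is bounded, finitely many such neighbourhoods cover $\overline{D_\varrho}\times[0,1]$ for some $\varrho>0$. Take the largest $m(p)$ and glue the coefficients by a smooth partition of unity in $(x,\eta)$. This gives \eqref{fg} with bounds uniform in $\eta$. In the periodic case, argue on the torus.
\end{proof}

The generator of \eqref{sys} acts by $(\cL f)_i=L_if_i+\ve^{-1}\sum_jq_{ij}f_j$. The next result says that a corrector intertwines $\cL$ and $L$, up to a remainder in $\cP_4$.

\begin{proposition}\label{prop:int}
In the setting of either theorem, there are $\cC_i\in\cP_2$ and $\cR_i\in\cP_4$, $i\in\bS$, such that for every smooth $\varphi$,
\begin{equation}\label{int}
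\big(\cL(\varphi+\eta\,\cC_\cdot\varphi)\big)_i=(1+\eta\,\cC_i)L\varphi+\eta\,\cR_i\varphi .
\end{equation}
\end{proposition}

\begin{proof}
We have $L_i-\bar L=F_i+N_i$, where
\[
N_i=\frac12\sum_k\sigma_{ik}^2-\frac12\sum_{j,k}\mu_j\sigma_{jk}^2 .
\]
Here $\sum_i\mu_iN_i=0$, and $N_i\in\cP_2$ because $\sigma_{ik}=\mu_i^{-1/2}S_{ik}$. For any $\cC_i\in\cP_2$, \eqref{alg} gives
\[
V_0\cC_i-\cC_iL=[V_0,\cC_i]-\frac12\,\cC_i\sum_{j\ge1}V_j^2\in\cP_4 .
\]
So it suffices to show that the operator on the left of \eqref{int} lies in $L+\eta V_0\cC_i+\eta\cP_4$.

\emph{Setting of Theorem \ref{th1}.} By \textbf{A3}, $L_i-\bar L$ and $L_i-V_0$ belong to $\cP_2$. Take $\cC_i=\sum_jG_{ij}(L_j-\bar L)$. By \eqref{G}, the operator in question is
\[
L_i-(L_i-\bar L)+\ve L_i\cC_i=\bar L+\ve V_0\cC_i+\ve(L_i-V_0)\cC_i ,
\]
as required.

\emph{Setting of Theorem \ref{th2}.} By Lemma \ref{lem:hor}, $\eta F_i$ and $\eta\Phi_i$ belong to $\cP_1$. Since $\ve=\eta^2$, the operators $\ve F_i\Phi_i$ and $\ve K$ belong to $\cP_2$. Put
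\[
P_i=\sum_jG_{ij}(N_j+\ve F_j\Phi_j)\in\cP_2,\qquad \cC_i=\eta(\Phi_i+P_i)\in\cP_2 .
\]
By \eqref{G},
\[
\sum_jq_{ij}(\Phi_j+P_j)=-(F_i+N_i+\ve F_i\Phi_i-\ve K).
\]
The operator in question is therefore
\[
\bar L+\ve K-\ve F_i\Phi_i+\eta L_i\cC_i=L+\eta(\eta F_i)P_i+\eta(L_i-F_i)\cC_i .
\]
Here $(\eta F_i)P_i\in\cP_3$. Also $L_i-F_i-V_0=N_i-\ve K+\frac12\sum_{j\ge1}V_j^2\in\cP_2$. This gives the required form.
\end{proof}

\section{Integration by parts for a branching diffusion}

This section uses only \eqref{fg}. Let $B$ and $\tilde B$ be independent $r$-dimensional Brownian motions with joint filtration $(\cG_t)$, and put $B^0_t=t$. Realize $Y$ as the solution of
\[
dY_t=\sum_{j=0}^rV_j(Y_t)\circ dB^j_t,\qquad Y_0=x .
\]
Given a \emph{branching time} $s\ge0$, let $Y'$ solve the same equation, driven by the Brownian motion $B'_t=B_{t\wedge s}+\tilde B_t-\tilde B_{t\wedge s}$. Thus $Y$ and $Y'$ agree until time $s$ and then evolve independently. A prime marks an object built from $B'$.

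We use the standard facts of Malliavin calculus for the pair $(B,\tilde B)$; see \cite{Nua}. We write $\cD_g$ for the derivative in the direction $g$ and $\cD^*$ for the Skorokhod integral.

Let $\cK$ be the class of $\cG_1$-measurable random variables, possibly Hilbert space valued, which depend smoothly on $x\in D$ and are bounded, with all their $x$-derivatives, in every Sobolev space $\mathbb D^{k,p}$. The bounds must be uniform in $x$, $s$, $\ve$ and any other parameter. This class is stable under products and under composition with smooth functions having bounded derivatives. The operator $\cD^*$ maps its $L^2([0,1];\RR^{2r})$-valued elements into $\cK$. If a positive element of $\cK$ has uniformly bounded negative moments of all orders, then its reciprocal is in $\cK$.

\subsection{The covariance matrix in bracket coordinates}
Let $J_t=\nabla_xY_t$. Let the matrix $\mathsf A_t$, indexed by $\cI_m\times\cI_m$, solve
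\[
d\mathsf A_t=\sum_{j=0}^rc^j(Y_t)\mathsf A_t\circ dB^j_t,\qquad \mathsf A_0=\mathrm{Id}.
\]
The suprema of $\|\mathsf A_t\|$ and $\|\mathsf A_t^{-1}\|$ over $[0,1]$ have uniformly bounded moments. We have
\[
d\big(J_t^{-1}V_I(Y_t)\big)=\sum_{j=0}^rJ_t^{-1}[V_j,V_I](Y_t)\circ dB^j_t .
\]
By \eqref{fg} and uniqueness for linear SDEs,
\begin{equation}\label{rep}
J_t^{-1}V_I(Y_t)=\sum_{K\in\cI_m}\mathsf A_t^{IK}V_K(x)\qquad\text{until $Y$ leaves }D_\varrho .
\end{equation}
For $1\le j\le r$, let $a^j_t\in\RR^{\cI_m}$ be the row of $\mathsf A_t$ indexed by the one-letter word $j$. The next lemma is a version of Kusuoka's estimate \cite{Kus}. We include the proof to show that no lower bound on the vector fields enters.

\begin{lemma}\label{lem:small}
There is $\kappa\ge1$ such that, for all $p\ge1$ and every interval $E\subset[0,1]$ of length $\delta\le1/2$,
\[
\PP\Big(\inf_{|\xi|=1}\sum_{j=1}^r\int_E\langle a^j_t,\xi\rangle^2dt\le\delta^\kappa\Big)\le C_p\delta^p .
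\]
\end{lemma}

\begin{proof}
Call an event \emph{negligible} if its probability is at most $C_p\delta^p$ for every $p$.

We use Norris' lemma \cite{Nor} in the form of \cite[Lemma 4.11]{Hai}. There is a universal $r_0\in(0,1)$ with the following property. Let $z$ be an It\^o process on $[0,1]$ whose drift and diffusion coefficients have $C^{1/3}$ norms with finite moments of all orders. Then the probability that $\sup|z|<\lambda$ while one of the coefficients exceeds $\lambda^{r_0}$ in absolute value is at most $C_p\lambda^p$, for $\lambda\le1$. Here $C_p$ depends only on those moments. Rescaling $E$ to $[0,1]$, we find that, outside a negligible event, $\sup_E|z|<\delta^k$ forces the coefficients to be bounded by $\delta^{r_0k-1}$ on $E$.

Fix a unit vector $\xi$ and put $z_I=(\mathsf A\xi)_I$. Each $z_I$ satisfies the hypotheses of Norris' lemma with uniform bounds. By our choice of $c^j_{IK}$,
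\[
dz_I=\sum_{j=0}^rz_{Ij}\circ dB^j\qquad\text{for }|I|<m .
\]
Call a process \emph{small} if it is bounded on $E$ by $\delta^{k}$, where $k=k(\kappa)\to\infty$ as $\kappa\to\infty$. The finitely many implications below hold outside negligible events.

Suppose that $\sum_{j=1}^r\int_Ez_j^2\,dt\le2\delta^\kappa$. The $C^{1/3}$ norms of the $z_j$ are at most $1/\delta$, so $z_1,\dots,z_r$ are small by interpolation.

Suppose next that $z_I$ is small and $|I|<m$. Then its diffusion coefficients $z_{I1},\dots,z_{Ir}$ are small, and so is its It\^o drift. This drift is $z_{I0}$ plus half the sum over $j\ge1$ of the $dB^j$-coefficient of $z_{Ij}$. These coefficients are small, by Norris' lemma applied to $z_{Ij}$. Hence $z_{I0}$ is small as well.

By induction every $z_I$, $I\in\cI_m$, is small. For large $\kappa$ this gives $|\mathsf A_t\xi|\le\delta^2$ on $E$, which contradicts $\|\mathsf A_t^{-1}\|\le1/\delta$. Thus, for each $\xi$, the event $\{\sum_j\int_Ez_j^2\,dt\le2\delta^\kappa\}$ is negligible, uniformly in $\xi$.

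Outside a negligible event, the quadratic form in the lemma has norm at most $1/(2\delta)$. A union bound over a $\delta^{\kappa+1}$-net of the unit sphere, whose size is polynomial in $1/\delta$, finishes the proof.
\end{proof}

\subsection{One control for both branches}

\begin{lemma}\label{lem:ctrl}
For each $I\in\cI_m$ there is an $L^2([0,1];\RR^{2r})$-valued $g_I\in\cK$ such that the derivation
\[
\cN_I=\langle V_I(x),\nabla_x\rangle-\cD_{g_I}
\]
satisfies $\cN_IY_t=\cN_IY'_t=0$ for all $x\in D$ and $t\ge1$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Localization.} For $t\le1$ put
\[
\Upsilon_t=\int_0^t\!\!\int_0^t\frac{|Y_u-Y_v|^8}{|u-v|^4}\,du\,dv .
\]
The increment $Y_u-Y_v$ and its $x$-derivatives are $O(|u-v|^{1/2})$ in every $\mathbb D^{k,p}$. Hence $\Upsilon_t\in\cK$ and $\|\Upsilon_t\|_{L^p}\le C_pt^2$. The Garsia--Rodemich--Rumsey inequality \cite{GRR} gives $\sup_{u\le t}|Y_u-x|^8\le C\Upsilon_t$.

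Let $\psi_t=\psi(\Upsilon_t)$, where $\psi$ is smooth, $0\le\psi\le1$, and $\psi=1$ near $0$. We take the support of $\psi$ so small that $\psi_t\neq0$ implies $\sup_{u\le t}|Y_u-x|<\varrho$. Then \eqref{rep} holds whenever $x\in D$ and $\psi_t\ne0$. Also, $\psi_t=1$ on $[0,2\delta]$ outside an event of probability $C_p\delta^p$.

\textbf{Step 2: Invertibility.} Put $\bar s=s\wedge1$ and
\[
M_0=\sum_{j=1}^r\int_0^{\bar s}\psi_t\,a^j_t\otimes a^j_t\,dt,\qquad M_1=\sum_{j=1}^r\int_{\bar s}^1\psi_t\,a^j_t\otimes a^j_t\,dt .
\]
Note that $M_0'=M_0$. Define
\[
\mathsf d=\det M_0+\det M_1\det M_1' .
\]
Let $\delta\le1/2$. If $\bar s\ge\delta$, apply Lemma \ref{lem:small} on $[0,\delta]$ to bound $M_0$ from below. If $\bar s<\delta$, apply it on $[\delta,2\delta]$, for $B$ and for $B'$, to bound $M_1$ and $M_1'$ from below. In both cases
\[
\PP\big(\mathsf d<\delta^{2\kappa|\cI_m|}\big)\le C_p\delta^p,
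\]
uniformly in $s$. Hence $1/\mathsf d\in\cK$.

\textbf{Step 3: The control.} Let $e_I$ be the $I$-th basis vector, let $\operatorname{adj}$ denote the adjugate, and put
\[
\xi_0=\frac{\operatorname{adj}(M_0)e_I}{\mathsf d},\qquad
\xi_1=\frac{\det M_1'\,\operatorname{adj}(M_1)e_I}{\mathsf d},\qquad
\xi_1'=\frac{\det M_1\,\operatorname{adj}(M_1')e_I}{\mathsf d}.
\]
These vectors belong to $\cK$, and
\[
M_0\xi_0+M_1\xi_1=M_0\xi_0+M_1'\xi_1'=e_I .
\]
Let the $B^j$-component of $g_I$ be $\psi_t\langle a^j_t,\xi_0\rangle$ on $[0,\bar s]$ and $\psi_t\langle a^j_t,\xi_1\rangle$ on $(\bar s,1]$. Let its $\tilde B^j$-component be $0$ on $[0,\bar s]$ and $\psi'_t\langle (a^j_t)',\xi_1'\rangle$ on $(\bar s,1]$.

The Malliavin derivative of $Y_t$ with respect to $B^j$ at time $u\le t$ is $J_tJ_u^{-1}V_j(Y_u)$. So for $t\ge1$, \eqref{rep} gives
\[
\cD_{g_I}Y_t=J_t\sum_K(M_0\xi_0+M_1\xi_1)_KV_K(x)=J_tV_I(x).
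\]
This is $\cN_IY_t=0$. The computation for $Y'$ is the same, with $M_1'\xi_1'$ in place of $M_1\xi_1$.
\end{proof}

Let $\nu_1,\dots,\nu_M$ be non-negative measures on $[0,\infty)$ with bounded support and mass at most $1$. Put $O=(\int Y_t\,\nu_k(dt))_{k\le M}\in\RR^{nM}$, and define $O'$ in the same way from $Y'$. Call the index $k$ \emph{active} if $\nu_k([0,1))>0$.

\begin{proposition}\label{prop:ibp}
Let $P\in\cP_l$ with $l\le4$, acting in the variable $x\in D$. There are random variables $\Psi$ and $\Xi_\beta$ such that, for every $g$ that is smooth and bounded with bounded derivatives,
\begin{equation}\label{ibp}
P\,\EE g(O,O')=\EE[g(O,O')\Psi]+\sum_\beta\EE[\partial^\beta g(O,O')\,\Xi_\beta].
\end{equation}
The sum runs over the multi-indices with $1\le|\beta|\le l$ that involve only active coordinates. The variable $\Psi$ is $\cG_1$-measurable, and
\[
\EE\Psi=0,\qquad \|\Psi\|_{L^4}+\|\Xi_\beta\|_{L^4}\le C .
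\]
The constant does not depend on $x,s,\ve,\beta,M$ or the measures $\nu_k$.
\end{proposition}

\begin{proof}
Let $\Psi_I=\cD^*g_I\in\cK$. For a smooth functional $Z$ of $(x,B,\tilde B)$, duality gives $V_I\EE Z=\EE[(\cN_I+\Psi_I)Z]$. Iterating,
\[
V_{I_1}\cdots V_{I_j}\EE g(O,O')=\EE\big[(\cN_{I_1}+\Psi_{I_1})\cdots(\cN_{I_j}+\Psi_{I_j})g(O,O')\big].
\]
Expand the right side by the chain rule. By Lemma \ref{lem:ctrl},
\[
\cN_IO_k=\int_{[0,1)}\cN_IY_t\,\nu_k(dt).
\]
This belongs to $\cK$ and vanishes unless $k$ is active. The same holds for $O'_k$, and $\cN_I$ preserves $\cK$. So the coefficient of each $\partial^\beta g$, including $\beta=0$, is a sum of boundedly many products of elements of $\cK$. This proves \eqref{ibp} and the bounds. Taking $g=1$ gives $\EE\Psi=0$.
\end{proof}

\section{Proofs of the main results}

We use the notation \eqref{cases} and put
\[
\theta=\eta\sqrt T .
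\]
We may assume that $\theta\le1$ and that $\ve$ is small. Otherwise the estimates hold trivially for large $C$.

\subsection{The weak error}\label{sec:weak}
Let $D=\RR^n$. After mollification and an affine change, we may assume that $\phi\in C_b^\infty$, that $0\le\phi\le1$, and that the derivatives of $\phi$ up to order four are bounded by $1$. Fix $t_1\le T$.

\medskip
\textbf{Step 1: A variance term.} For $t\le t_1$ and a branching time $s$, put $Z=\phi(Y_{t_1-t})$ and $Z'=\phi(Y'_{t_1-t})$. Write $Z_v=\EE[Z\,|\,\cG_v]$ and $Z'_v=\EE[Z'\,|\,\cG_v]$. Define
\[
u(t,x)=\EE Z,\qquad w(t,x)=\int_0^\infty e^{-s}\,\EE[ZZ']\,ds,\qquad \Gamma=w-u^2 .
\]
For $v\ge s$, the variables $Z$ and $Z'$ are independent given $\cG_v$. In particular $\EE[ZZ']=\EE Z_s^2$, so
\begin{equation}\label{Gam}
\Gamma=\int_0^\infty e^{-s}\Var(Z_s)\,ds\in[0,1].
\end{equation}
By the Markov property,
\[
w(t)=\int_t^{t_1}e^{-(v-t)}e^{(v-t)L}\big[u(v)^2\big]\,dv+e^{-(t_1-t)}e^{(t_1-t)L}\big[\phi^2\big].
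\]
Thus $u$ and $w$ are smooth, and
\begin{equation}\label{pde}
(\partial_t+L)u=0,\qquad (\partial_t+L)w=\Gamma .
\end{equation}

\textbf{Step 2: The variance controls the derivatives.} Let $\Psi$ be as in Proposition \ref{prop:ibp}. It is centred and $\cG_1$-measurable, so
\begin{align*}
|\EE[Z\Psi]|&=|\EE[(Z_1-u)\Psi]|\le C\Var(Z_1)^{1/2},\\
|\EE[ZZ'\Psi]|&=|\EE[(Z_{s\vee1}Z'_{s\vee1}-u^2)\Psi]|\le C\Var(Z_{s\vee1})^{1/2}.
\end{align*}
In the second line we used that $Z_{s\vee1}$ and $Z'_{s\vee1}$ have the same law and take values in $[0,1]$. The function $s\mapsto\Var(Z_s)$ is non-decreasing, so \eqref{Gam} gives $\Var(Z_1)\le e\Gamma$. Therefore
\begin{equation}\label{main}
|\EE[Z\Psi]|+\big|\EE[ZZ'\Psi]\big|_{s=0}+\int_0^\infty e^{-s}|\EE[ZZ'\Psi]|\,ds\le C\sqrt\Gamma .
\end{equation}
Apply \eqref{ibp} with $M=1$ and the unit mass at $t_1-t$, which is active only if $t>t_1-1$. Since $u^2=\EE[ZZ']$ for $s=0$, we get, for each $P\in\cP_4$,
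\begin{equation}\label{der1}
|Pu|+|P(u^2)|+|Pw|\le C\sqrt\Gamma+C\,1_{\{t>t_1-1\}} .
\end{equation}

\textbf{Step 3: It\^o's formula.} Let $U=u+\theta w$ and $\hat U_i=U+\eta\,\cC_iU$. By \eqref{int}, \eqref{pde} and \eqref{der1},
\begin{align*}
\big((\partial_t+\cL)\hat U\big)_i&=\theta\Gamma+\eta\theta\,\cC_i\Gamma+\eta\,\cR_iU\\
&\ge\theta\Gamma-C\eta\sqrt\Gamma-C\eta1_{\{t>t_1-1\}}
\ \ge\ -\frac{C\eta^2}\theta-C\eta1_{\{t>t_1-1\}} .
\end{align*}
Also $|\hat U_i-u|\le\theta+C\eta$. It\^o's formula along $(X^\ve,\alpha^\ve)$ now gives
\[
\EE\phi(X^\ve_{t_1})-\EE\phi(Y_{t_1})\ge-C\Big(\theta+\eta+\frac{\eta^2T}\theta\Big)\ge-C\eta\sqrt T .
\]
Applying this to $1-\phi$ gives the opposite bound. This proves the weak estimates in Theorems \ref{th1} and \ref{th2}. \qed

\begin{proof}[Proof of Corollary \ref{co}]
Take $T=kt_*$. For $t\le T$ the claim has just been proved. By assumption, the range of $e^{TL}\phi$ lies in an interval of length at most $2^{1-k}\|\phi\|_\infty$. For $t>T$, apply the Markov property at time $t-T$. Then $\EE\phi(Y_t)$ lies in this interval, and $\EE\phi(X^\ve_t)$ lies within $C\|\phi\|_{C_b^4}\eta\sqrt T$ of it.
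\end{proof}

\subsection{Smoothing and enlarging a set}
For a functional of the whole path, the terms containing $\Xi_\beta$ in \eqref{ibp} are present at all times. We shall bound them by the gain in probability that comes from enlarging the target set.

Replacing $T$ by $\lceil T\rceil$, we assume that $T$ is an integer. Put
\[
\rho=\eta^{1/24},\qquad h=1/\lceil\rho^{-2}\rceil,\qquad \Lambda=(h\rho)^{-4}\le16\,\eta^{-1/2}.
\]
Divide $[0,T]$ into $M=T/h$ blocks $E_1,\dots,E_M$ of length $h$. For a path $y$, let
\[
O(y)=\Big(h^{-1}\int_{E_k}y_v\,dv\Big)_{k\le M}\in\RR^{nM}.
\]
Let $\zeta\in\RR^{nM}$ have independent entries with density $\chi(z)=c_0e^{-1/(1-z^2)}$ on $(-1,1)$. For a Borel set $A\subset\RR^{nM}$, put
\[
f_A(o)=\PP(o+\rho\zeta\in A).
\]
The \emph{window} at time $t$ is the set of blocks contained in $[\lfloor t\rfloor,\lfloor t\rfloor+2]$. It has at most $2/h$ elements. For compact $A$, let
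\[
A^{+t}=A+\{o:\ |o|_\infty\le2\rho,\ o_k=0\text{ for all $k$ outside the window at time }t\}.
\]

\begin{lemma}\label{lem:sm}
Let $|\beta|\le4$. There is a universal constant $C$ such that:

\emph{(i)} $|\partial^\beta f_A|\le C\rho^{-|\beta|}f_A^{3/4}$ for every Borel set $A$;

\emph{(ii)} $|\partial^\beta f_A|\le C\rho^{-|\beta|}(f_{A^{+t}}-f_A)^{3/4}$ if $A$ is compact, $\beta\neq0$, and $\beta$ involves only coordinates in the window at time $t$.
\end{lemma}

\begin{proof}
Differentiating the density gives
\[
\partial^\beta f_A(o)=(-\rho)^{-|\beta|}\EE[1_A(o+\rho\zeta)\,\mathsf H],\qquad \mathsf H=\prod_l\frac{\chi^{(\beta_l)}(\zeta_l)}{\chi(\zeta_l)} .
\]
At most four factors differ from $1$, and each has finite moments of all orders. So $\|\mathsf H\|_{L^4}\le C$, and H\"older's inequality gives (i).

For (ii), let $\zeta^{\rm out}$ be the part of $\zeta$ outside the window. Let $\mathsf E$ be the event that $\PP(o+\rho\zeta\in A\,|\,\zeta^{\rm out})>0$. The variable $\mathsf H$ is centred and independent of $\zeta^{\rm out}$, so $\EE[1_{\mathsf E}\mathsf H]=0$. Two values of an entry of $\zeta$ differ by at most $2$. Hence, almost surely,
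\[
1_A(o+\rho\zeta)\le1_{\mathsf E}\le1_{A^{+t}}(o+\rho\zeta).
\]
Now apply H\"older's inequality to $\EE[(1_{\mathsf E}-1_A(o+\rho\zeta))\mathsf H]$.
\end{proof}

\subsection{The coupling}
Let $\tilde X$ equal $X^\ve$ until time $\tau$ and continue afterwards as a diffusion with generator $L$. It suffices to couple $\tilde X$ and $Y$ on $[0,T]$.

\medskip
\textbf{Step 1: The test functions.} For $t\in[0,T]$, and $Y$ started at $x$, put
\[
O_k=h^{-1}\int_{E_k\cap[t,T]}Y_{v-t}\,dv .
\]
This is a functional of the type in Proposition \ref{prop:ibp}, and its active indices lie in the window at time $t$. For compact $A$, put $Z=f_A(o+O)$ and $Z'=f_A(o+O')$. Define $u_A$, $w_A$, $\Gamma_A$, $U_A$ and $\hat U_{A,i}$ as in Section \ref{sec:weak}. They are now functions of $(t,x,o)$. Both $u_A$ and $w_A$ increase with $A$. The gain from one enlargement is
\[
\Delta_A=u_{A^{+t}}-u_A\ge0 .
\]

For $t\in E_k$ let $\cT=\partial_t+h^{-1}\langle x,\nabla_{o_k}\rangle$. The diffusion together with its running block averages is a Markov process with space--time generator $\cT+L$. The functions $u_A$ and $w_A$ are smooth in $(x,o)$. They and their $(x,o)$-derivatives are bounded, continuous in $t$, and $C^1$ in $t$ on each block. As in \eqref{pde},
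\begin{equation}\label{pde2}
(\cT+L)U_A=\theta\Gamma_A .
\end{equation}

\textbf{Step 2: Derivative bounds.} We claim that, for $x\in\overline D$ and each $P\in\cP_4$,
\begin{align}
|Pu_A|+|P(u_A^2)|+|Pw_A|&\le C\sqrt{\Gamma_A}+C\Lambda\Delta_A^{3/4},\label{d1}\\
\big|[\cT,\cC_i]U_A\big|+\big|\cC_i(U_{A^{+t}}-U_A)\big|&\le C\Lambda\Delta_A^{3/4}.\label{d2}
\end{align}
By continuity it suffices to consider $x\in D$. Put $\mathsf f=f_{A^{+t}}-f_A=f_{A^{+t}\setminus A}$, so that
\[
\EE\,\mathsf f(o+O)=\EE\,\mathsf f(o+O')=\Delta_A .
\]

For \eqref{d1}, apply \eqref{ibp} to $Z$ and to $ZZ'$. The terms containing $\Psi$ are bounded by \eqref{main}, whose proof is unchanged. There are at most $Ch^{-4}$ other terms. In each of them, Lemma \ref{lem:sm} bounds the derivative of $g$ by
\begin{equation}\label{dg}
C\rho^{-4}\big(\mathsf f(o+O)^{3/4}+\mathsf f(o+O')^{3/4}\big).
\end{equation}
By H\"older's inequality, each such term is at most $C\rho^{-4}\Delta_A^{3/4}$. This proves \eqref{d1}.

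For the first term in \eqref{d2}, let $t\in E_k$. Then
\[
[\cT,\cC_i]=h^{-1}\sum_{l=1}^n[x_l,\cC_i]\,\partial_{o_{kl}},
\]
and $[x_l,\cC_i]$ is a bounded function plus an element of $\cP_1$. The block $k$ lies in the window. Carry out the $o$-derivative under the expectation and then apply \eqref{ibp}. There result at most $Ch^{-1}$ terms, each with the prefactor $h^{-1}$. Every one of them contains a derivative of $f_A$ in the window, so \eqref{dg} applies to all of them.

For the second term in \eqref{d2}, apply \eqref{ibp} to $\mathsf f$ and to
\[
f_{A^{+t}}\otimes f_{A^{+t}}-f_A\otimes f_A=\mathsf f\otimes f_{A^{+t}}+f_A\otimes\mathsf f .
\]
By Lemma \ref{lem:sm}(i), these functions and their derivatives up to order four are bounded by \eqref{dg}. This proves \eqref{d2}.

We shall combine these bounds with Young's inequality in the form
\begin{equation}\label{young}
C\eta\Lambda\Delta_A^{3/4}\le\Delta_A+C'(\eta\Lambda)^4\le\Delta_A+C''\eta^2 .
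\end{equation}

\textbf{Step 3: Random enlargement.} Fix a compact set $A$, and take a Poisson process of rate one, independent of everything else. Put $A(0)=A^{+0}$. At each jump time $t$ of the Poisson process, put $A(t)=A(t-)^{+t}$. Let $o_t$ be the vector of running block averages of $X^\ve$, that is,
\[
(o_t)_k=h^{-1}\int_{E_k\cap[0,t]}X^\ve_v\,dv .
\]
Consider the process $\hat U_{A(t),\alpha^\ve_t}(t,X^\ve_t,o_t)$ up to time $\bar\tau=\tau\wedge T$. When $A(t)=A_1$ and $\alpha^\ve_t=i$, by \eqref{int} and \eqref{pde2} its drift equals
\[
\theta\Gamma_{A_1}+\eta\big(\theta\,\cC_i\Gamma_{A_1}+\cR_iU_{A_1}+[\cT,\cC_i]U_{A_1}\big)+(1+\eta\,\cC_i)\big(U_{A_1^{+t}}-U_{A_1}\big).
\]
We have $U_{A_1^{+t}}-U_{A_1}\ge\Delta_{A_1}$. By \eqref{d1}, \eqref{d2} and \eqref{young}, the drift is at least
\[
\theta\Gamma_{A_1}-C\eta\sqrt{\Gamma_{A_1}}+\Delta_{A_1}-C\eta\Lambda\Delta_{A_1}^{3/4}\ge-\frac{C\eta^2}\theta .
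\]
The same three estimates control the two endpoints. At time $0$,
\[
\hat U_{A^{+0},i}\ge u_A+\Delta_A-C\eta-C\eta\Lambda\Delta_A^{3/4}\ge u_A-C\eta .
\]
At any time $t$, for any compact $A_1$ and $x\in\overline D$,
\[
\hat U_{A_1,i}\le u_{A_1}+\theta+C\eta+C\eta\Lambda\Delta_{A_1}^{3/4}\le u_{A_1^{+t}}+\theta+C\eta .
\]
Write $A^*=A(\bar\tau)^{+\bar\tau}$. It\^o's formula and optional stopping give
\begin{equation}\label{stop}
u_A(0,x,0)\le\EE\,u_{A^*}(\bar\tau,X^\ve_{\bar\tau},o_{\bar\tau})+C\eta\sqrt T .
\end{equation}

\textbf{Step 4: From sets to a coupling.} A given block lies in the window only during an interval of length at most $2$ with integer endpoints. The probability that one of these intervals contains more than $\rho^{-1/4}$ Poisson points is at most $C_pT\rho^p$. Since $T\le\eta^{-2}$, this is at most $C\eta$.

Outside this event each block is enlarged at most $\rho^{-1/4}+2$ times. So $A^*\subset\hat A$, where $\hat A$ is the closed $6\rho^{3/4}$-neighbourhood of $A$ in the norm $|\cdot|_\infty$. By the definition of $\tilde X$,
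\[
\EE\,u_{\hat A}(\bar\tau,X^\ve_{\bar\tau},o_{\bar\tau})=\EE f_{\hat A}(O(\tilde X)).
\]
Thus \eqref{stop} yields, for every compact $A$,
\[
\PP\big(O(Y)+\rho\zeta\in A\big)\le\PP\big(O(\tilde X)+\rho\zeta\in\hat A\big)+C\eta\sqrt T,
\]
where $\zeta$ is independent of the paths. By inner regularity the same holds for every closed $A$.

Strassen's theorem \cite{Str} converts exactly such an inequality into a coupling. The two random vectors can be coupled to be within $6\rho^{3/4}$ of each other, outside an event of probability $C\eta\sqrt T$. Using regular conditional laws, we extend this coupling to $Y$, $\tilde X$ and $X^\ve$. On the good event,
\[
|O(Y)-O(\tilde X)|_\infty\le8\rho^{3/4}.
\]

Both $Y$ and $\tilde X$ are It\^o processes with bounded coefficients. By Burkholder's inequality, the probability that one of them oscillates by more than $h^{3/8}$ on some block is at most $C_pTh^{p/8-1}$. For large $p$ this is at most $C\eta$. Since $h^{3/8}\le\rho^{3/4}$, outside an event of probability $C\eta\sqrt T$ we have
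\[
\sup_{t\le T}|\tilde X_t-Y_t|\le(8\sqrt n+2)\rho^{3/4}=(8\sqrt n+2)\,\eta^{1/32}.
\]
Finally, $\eta\le\sqrt\ve$, so the right side is at most $\ve^{1/65}$ for small $\ve$. As $\tilde X=X^\ve$ up to time $\tau$, this proves Theorems \ref{th1} and \ref{th2}. \qed

\end{document}
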